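\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\tL}{\widetilde{L}}
\newcommand{\tC}{\widetilde{\mathcal{C}}}
\newcommand{\eps}{\varepsilon}

\title{A short proof of global existence for partially dissipative
balance laws in the critical Besov space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Xu and Kawashima proved that a hyperbolic system of balance laws with a
dissipative entropy and the Shizuta--Kawashima condition has global classical
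solutions for data near an equilibrium in $B^{1+d/2}_{2,1}(\R^d)$, $d\ge1$. We
give a short proof of this theorem and of its bounds in Chemin--Lerner spaces.
The Shizuta--Kawashima condition is read as an ellipticity condition in
space-time, so that Plancherel's theorem replaces the compensating matrix. One
bound for the dyadic remainders then closes the estimate in the original
unknowns. No normal form, homogeneous space or local theory at critical
regularity is needed. We also correct the way one of the bounds was stated, and
apply the theorem to the damped Euler equations.
\end{abstract}

\noindent\textbf{Keywords:} balance laws; Shizuta--Kawashima condition; Hautus
test; critical Besov spaces

\noindent\textbf{AMS subject classification:} 35L60, 35L45, 35F25

\section{Introduction}

We study the Cauchy problem for a system of $N$ balance laws,
\begin{equation}\label{eq:sys}
U_t+\sum_{j=1}^dF^j(U)_{x_j}=G(U),\qquad U(0,x)=U_0(x),
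\end{equation}
where $t\ge0$, $x\in\R^d$ and $d\ge1$. The unknown has values in an open convex
set $\cO\subset\R^N$, on which $F^j$ and $G$ are smooth.

If $G=0$, small smooth data may produce shocks. A relaxation term can prevent
this even when it is absent from some of the equations, as friction does in gas
dynamics \cite{STW,WY}. Two hypotheses account for the phenomenon in general:
the existence of a dissipative entropy \cite{CLL,KY}, and the stability
condition [SK] of Shizuta and Kawashima \cite{SK}. Under hypotheses of this
kind, global solutions near an equilibrium were constructed in Sobolev spaces by
Hanouzet and Natalini \cite{HN} for $d=1$ and by Yong \cite{Y} for all $d$.
Their decay was studied in \cite{BHN,KY2}.

These works require more than $\sigma:=1+d/2$ derivatives. Xu and Kawashima
\cite{XK} reached the critical space $B^\sigma_{2,1}$. They put the system in
normal form, develop its local theory in $B^\sigma_{2,1}$, and combine estimates
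in homogeneous and inhomogeneous Chemin--Lerner spaces. The undamped components
are controlled with the compensating matrix of \cite{SK}. Crin-Barat and Danchin
\cite{CD,Da} later obtained finer results in hybrid homogeneous spaces, using a
damped mode and the Lyapunov functional that Beauchard and Zuazua \cite{BZ}
built from the Kalman rank condition. The recent paper \cite{CSZ} extends this
approach to time-dependent damping.

In all these treatments of the critical case, [SK] is first converted into a
corrector for the energy. We show that the theorem of \cite{XK} follows more
quickly if [SK] is used as it stands.

\subsection{Problem setting}

Let
\[
\cM=\{\psi\in\R^N:\langle\psi,G(U)\rangle=0\text{ for all }U\in\cO\},\qquad
\cE=\{U\in\cO:G(U)=0\},
\]
and let $\cP$ be the orthogonal projection onto $\cM$. Write $A^j(U)=DF^j(U)$.

\begin{defn}[\cite{KY}]\label{def:ent}
Let $\eta$ be a smooth function on $\cO$, with gradient $W(U)$ and Hessian
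$Q(U)$. It is an entropy for \eqref{eq:sys} if
\begin{itemize}
\item[(i)] $Q$ is positive definite on $\cO$;
\item[(ii)] each $A^jQ^{-1}$, or equivalently each $QA^j$, is symmetric on $\cO$;
\item[(iii)] $\cE=\{U\in\cO:W(U)\in\cM\}$;
\item[(iv)] on $\cE$, the matrix $(DG)Q^{-1}$ is symmetric and nonpositive, with
kernel $\cM$.
\end{itemize}
\end{defn}

From now on we assume that such an $\eta$ exists. We fix $\bar U\in\cE$ and set
\[
\bar W=W(\bar U),\qquad \bar Q=Q(\bar U),\qquad R=-DG(\bar U),\qquad
A(\xi)=\sum_{j=1}^d\xi_jA^j(\bar U).
\]
We also fix a smooth vector-valued function $\Psi$ on $\cO$ that \emph{vanishes
on $\cE$ near $\bar U$}. Examples are $\Psi=(I-\cP)W$ and $\Psi=G$. The entropy
gives two standard inequalities (compare \cite{KY}).

\begin{prop}\label{prop:ent}
There are $c>0$ and a closed ball $K\subset\cO$ centered at $\bar U$ such that
\begin{align}
\langle\bar QR\phi,\phi\rangle&\ge c|R\phi|^2&&(\phi\in\R^N),\label{eq:lin}\\
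\langle W(U)-\bar W,G(U)\rangle&\le-c\big(|G(U)|^2+|\Psi(U)|^2\big)&&(U\in K).
\label{eq:prod}
\end{align}
\end{prop}

\begin{proof}
By (iv), $L=R\bar Q^{-1}$ is symmetric and nonnegative with kernel $\cM$. Hence
$\langle\bar QR\phi,\phi\rangle=\langle L\bar Q\phi,\bar Q\phi\rangle\ge
c|L\bar Q\phi|^2=c|R\phi|^2$.

By (i), $W$ is a coordinate near $\bar U$. Put $w=(I-\cP)W$. By (iii),
$\bar W\in\cM$, and $G$ and $\Psi$ vanish where $w=0$. Integrating their
derivatives along the segment from $\cP W$ to $W$ gives $|G|+|\Psi|\le C|w|$ and
$G=-Lw+O(|W-\bar W||w|)$. Since $G\in\cM^\perp$, we have
$\langle W-\bar W,G\rangle=\langle w,G\rangle\le-c|w|^2$ near $\bar U$.
\end{proof}

\begin{defn}[\cite{SK}]\label{def:SK}
The condition {\rm[SK]} holds at $\bar U$ if $\phi=0$ is the only vector in
$\R^N$ such that $R\phi=0$ and $(\lambda I+A(\omega))\phi=0$ for some
$\lambda\in\R$ and $\omega\in\mathbb S^{d-1}$.
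\end{defn}

\begin{rem}
In \cite{XK} the condition is written for the normal variable
$V=\cP U+(I-\cP)W$, with $\cM$ in place of $\ker R$ and with the matrix
$J^\top(\lambda I+A(\omega))\bar Q^{-1}J$. Here $J$ is the invertible matrix
$D_VW$ at the equilibrium. We have $J\cM=\cM$, because $(I-\cP)W=(I-\cP)V$, and
$\bar Q^{-1}\cM=\ker R$. So the substitution $\phi\mapsto\bar Q^{-1}J\phi$ turns
that condition into Definition \ref{def:SK}.
\end{rem}

\subsection{Main results}

The spaces in the following statement are recalled in Sect.~\ref{sec:LP}.

\begin{thm}\label{thm:main}
Let $d\ge1$ and $\sigma=1+d/2$. Assume that \eqref{eq:sys} has an entropy and
satisfies {\rm[SK]} at $\bar U\in\cE$, and let $\Psi$ be as above. There are
$\delta_0,C_0>0$ such that, whenever
$\|U_0-\bar U\|_{B^\sigma_{2,1}}\le\delta_0$, problem \eqref{eq:sys} has a unique
global solution $U\in\cC^1(\R^+\times\R^d)$ with
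\[
U-\bar U\in\tC(B^\sigma_{2,1})\cap\tC^1(B^{\sigma-1}_{2,1}).
\]
This solution satisfies
\begin{equation}\label{eq:main}
\|U-\bar U\|_{\tL^\infty(B^\sigma_{2,1})}+\|\Psi(U)\|_{\tL^2(B^\sigma_{2,1})}
+\|\nabla U\|_{\tL^2(B^{\sigma-1}_{2,1})}\le C_0\|U_0-\bar U\|_{B^\sigma_{2,1}}.
\end{equation}
\end{thm}

\begin{rem}\label{rem:print}
For $\Psi=(I-\cP)W=(I-\cP)V$ this is the main theorem of \cite{XK}, Theorem 1.5
there, with the dissipated component that is actually estimated in
\cite[Proposition 4.1]{XK}. The statement of that theorem has $(I-\cP)U$ in its
place. If $\cE\subset\cM$ near $\bar U$, as for the damped Euler equations, that
version is the case $\Psi=(I-\cP)U$ of Theorem \ref{thm:main}. In general it is
false, as an example in the Appendix shows.
\end{rem}

\begin{rem}
The proof has two ingredients. First, [SK] says that the symbol
$\tau I+A(\xi)$ is injective on $\ker R$ for $(\tau,\xi)\ne0$. Compactness and
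Plancherel's theorem in $(t,x)$ then bound $\nabla v$ by $\nabla(Rv)$, the
equation for $v$ and end-point terms (Lemma \ref{lem:obs}). No compensating
matrix or modified energy has to be constructed. Second, at each fixed time, all
nonlinear errors in the $q$th dyadic block are bounded by one number $e_q$ times
the Lipschitz norm (Lemma \ref{lem:env}). This takes the place of the product,
composition and commutator laws in Chemin--Lerner spaces, and lets us keep the
unknown $U$ throughout.

Beyond elementary Fourier analysis, we quote only Moser's inequality
\eqref{eq:moser} and the classical local theory in $H^{d+1}$. The large-data
local theory of \cite{XK} is neither used nor reproved, and we do not claim the
finer estimates of \cite{CD,Da}.
\end{rem}

\begin{rem}
Both ingredients have antecedents. In control theory [SK] is the Hautus test,
and its link with the Kalman condition is exploited in \cite{BZ}. The passage
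from a Hautus test to observability by a Fourier transform in time is due to
Burq and Zworski \cite{BuZ} and Miller \cite{Mi}; Lemma \ref{lem:obs} adapts
their argument. Deducing damping from observability of the undamped equation
goes back to Haraux \cite{H}. For relaxation shocks, Zumbrun \cite{Z} relates
nonlinear damping estimates to resolvent bounds, and B\"arlin \cite{B} obtains
them for $d=1$ by diagonalization. Sroczinski \cite{S} treats systems without an
entropy by paradifferential symmetrizers, for $d\ge3$ and smoother, integrable
data. The sequence $(e_q)$ is a frequency envelope in the sense of Tao. We take
from \cite{IT} the use of envelopes and the construction of rough solutions as
limits of smooth ones. Lemma \ref{lem:env} is a blockwise form of standard
composition and commutator estimates \cite[Chapter 2]{BCD}. The entropy estimate
and the dyadic energy inequality are as in \cite{Y,XK}. What is offered here is
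the shorter proof obtained by combining these ideas.
\end{rem}

Sect.~\ref{sec:LP} introduces the spaces and proves the envelope bounds.
Sect.~\ref{sec:loc} records what we need about smooth local solutions. Theorem
\ref{thm:main} is proved in Sect.~\ref{sec:glob} and applied in
Sect.~\ref{sec:app}. The Appendix contains the example.

\medskip
\noindent\textbf{Notations.} We write $\|\cdot\|$ for the norm of $L^2(\R^d)$,
$L^\theta_T(X)$ for $L^\theta(0,T;X)$, and $\partial_j$ for $\partial_{x_j}$.
The gradient $\nabla$ is taken in $x$. Unless stated otherwise, the constants
$C,c>0$ depend only on the system, $\eta$, $\bar U$ and $\Psi$. They never depend
on the index $q$ or on the small parameter $\eps$.

\section{Littlewood--Paley theory and functional spaces}\label{sec:LP}

Fix a smooth radial function $\chi$ with $0\le\chi\le1$, equal to $1$ for
$|\xi|\le1$ and to $0$ for $|\xi|\ge2$. Let $S_q$ be the Fourier multiplier
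$\chi(2^{-q}\xi)$ for $q\ge0$, let $S_q=0$ for $q<0$, and put
$\Delta_q=S_q-S_{q-1}$. The symbol of $\Delta_q$ vanishes for $|\xi|\ge2^{q+1}$
and, if $q\ge1$, for $|\xi|\le2^{q-1}$. This gives Bernstein's inequalities
\[
\|\nabla\Delta_qf\|\le C2^q\|\Delta_qf\|\quad(q\ge0),\qquad
\|\Delta_qf\|\le C2^{-q}\|\nabla\Delta_qf\|\quad(q\ge1),
\]
which we use without comment. The operators $S_q$ are uniformly bounded on
$L^\infty$, and the kernel $h_q$ of $\Delta_q$ satisfies
$\int|y||h_q(y)|\,dy\le C2^{-q}$.

The Besov and Chemin--Lerner norms \cite{BCD,CL} are
\[
\|f\|_{B^s_{2,1}}=\sum_{q\ge0}2^{qs}\|\Delta_qf\|,\qquad
\|f\|_{\tL^\theta_T(B^s_{2,1})}=\sum_{q\ge0}2^{qs}\|\Delta_qf\|_{L^\theta_T(L^2)}.
\]
Other dyadic partitions give equivalent norms. We drop $T$ when $T=\infty$. The
space $\tC(B^s_{2,1})$ is $\cC(\R^+;B^s_{2,1})\cap\tL^\infty(B^s_{2,1})$, and
$\tC^1(B^s_{2,1})$ consists of the $f\in\cC^1(\R^+;B^s_{2,1})$ with
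$f_t\in\tL^\infty(B^s_{2,1})$. Since
$\|\Delta_qf\|_{L^\infty}\le C2^{qd/2}\|\Delta_qf\|$, the space
$B^{\sigma-1}_{2,1}$ embeds in the continuous functions vanishing at infinity.
In particular $H^{d+1}\hookrightarrow B^\sigma_{2,1}\hookrightarrow W^{1,\infty}$.

We recall Moser's inequality \cite[Proposition 2.1]{M}. If $\Phi$ is smooth on
$\cO$, $m\ge1$ is an integer, $v\in H^m$, and $\bar U+v$ has values in the ball
$K$, then
\begin{equation}\label{eq:moser}
\|\nabla^m\Phi(\bar U+v)\|\le C_{\Phi,m}\|\nabla^mv\|.
\end{equation}

For $Z\in B^\sigma_{2,1}$ write $Z_q=\Delta_qZ$ and define the envelope
\begin{equation}\label{eq:env}
e_q=2^{-q}\sum_{k\ge0}\min\{1,2^{(k-q)d}\}\,\|\nabla Z_k\|\qquad(q\ge0).
\end{equation}
Clearly $\|\nabla Z_q\|\le2^qe_q$, and $e_k\le Ce_q$ for $|k-q|\le2$. Moreover,
\[
2^{q\sigma}e_q=\sum_{k\ge0}2^{-|q-k|d/2}\,2^{k(\sigma-1)}\|\nabla Z_k\|.
\]
So, if $Z$ depends on time, the triangle inequality gives
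\begin{equation}\label{eq:sum}
\sum_{q\ge0}2^{q\sigma}\|e_q\|_{L^\theta(0,T)}\le
C\|\nabla Z\|_{\tL^\theta_T(B^{\sigma-1}_{2,1})}
\qquad(1\le\theta\le\infty,\ 0<T\le\infty).
\end{equation}
Fix $\eps_0\in(0,1]$ so small that $\bar U+Z$ and all $\bar U+S_qZ$ have values
in $K$ when $\|Z\|_{L^\infty}\le\eps_0$.

\begin{lem}\label{lem:env}
Let $\Phi$ be smooth on $\cO$, and let $U=\bar U+Z$ with $Z\in B^\sigma_{2,1}$
and $\|Z\|_{L^\infty}\le\eps_0$. Then, with $C$ depending also on $\Phi$,
\begin{align}
\|\Delta_q\Phi(U)\|&\le Ce_q&&(q\ge1),\label{eq:comp}\\
\|\Delta_q\partial_j\Phi(U)-D\Phi(U)\partial_jZ_q\|
&\le C\|\nabla Z\|_{L^\infty}\,e_q&&(q\ge0).\label{eq:comm}
\end{align}
\end{lem}

\begin{proof}
Let $q\ge1$ and $v=S_qZ$. By the mean value theorem and \eqref{eq:moser},
\begin{align*}
\|\Delta_q\Phi(U)\|&\le\|\Phi(U)-\Phi(\bar U+v)\|
+C2^{-q(d+1)}\|\nabla^{d+1}\Phi(\bar U+v)\|\\
&\le C\sum_{k>q}2^{-k}\|\nabla Z_k\|
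+C2^{-q(d+1)}\sum_{k\le q}2^{kd}\|\nabla Z_k\|\le Ce_q.
\end{align*}

The function in \eqref{eq:comm} is the commutator $[\Delta_q,a]\partial_jZ$ with
$a=D\Phi(U)$. Write $\partial_jZ=f+g$ with $f=S_{q-3}\partial_jZ$. Then
$\|g\|\le\sum_{k\ge q-2}\|\nabla Z_k\|\le C2^qe_q$, and
\[
[\Delta_q,a]g(x)=\int h_q(y)\big(a(x-y)-a(x)\big)g(x-y)\,dy.
\]
Hence $\|[\Delta_q,a]g\|\le C2^{-q}\|\nabla a\|_{L^\infty}\|g\|\le
C\|\nabla Z\|_{L^\infty}e_q$. If $q<3$, then $f=0$. If $q\ge3$, the spectrum of
$f$ lies in $|\xi|\le2^{q-2}$, so $\Delta_qf=0$ and
\[
[\Delta_q,a]f=\Delta_q(af)=\sum_{|k-q|\le2}\Delta_q\big((\Delta_ka)f\big).
\]
Here $\|f\|_{L^\infty}\le C\|\nabla Z\|_{L^\infty}$, and
$\|\Delta_ka\|\le Ce_k\le Ce_q$ by \eqref{eq:comp} applied to $D\Phi$. This
proves \eqref{eq:comm}.
\end{proof}

\section{Local existence}\label{sec:loc}

By Definition \ref{def:ent}, $Q$ is a symmetrizer for \eqref{eq:sys}. We use the
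classical theory of Kato \cite{K} and Majda \cite[Theorems 2.1 and 2.2]{M} at the
integer level $d+1>\sigma$.

\begin{prop}\label{prop:loc}
Suppose that $U_0-\bar U\in H^{d+1}$ and that $U_0$ has values in a compact
subset of $\cO$. Then \eqref{eq:sys} has a maximal solution with
$U-\bar U\in\cC([0,T^*);H^{d+1})\cap\cC^1([0,T^*);H^d)$ and $T^*>0$. If $U$ stays
in a compact subset of $\cO$ and $\nabla U$, $U_t$ are bounded on
$[0,T^*)\times\R^d$, then $T^*=\infty$.
\end{prop}

Let $U$ be a $\cC^1$ function with bounded derivatives and values in a compact
subset of $\cO$. If $v\in\cC([0,T];H^1)\cap\cC^1([0,T];L^2)$ solves
$v_t+\sum_jA^j(U)\partial_jv=f$, then the symmetry of $QA^j$ and an integration
by parts give
\begin{equation}\label{eq:energy}
\frac{d}{dt}\int\langle Q(U)v,v\rangle\,dx\le2\int\langle Q(U)f,v\rangle\,dx
+C\|(U_t,\nabla U)\|_{L^\infty}\|v\|^2,
\end{equation}
where $C$ depends on the compact set.

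\begin{lem}\label{lem:stab}
Let $U,U'$ be solutions of the system in \eqref{eq:sys} such that $U-\bar U$ and
$U'-\bar U$ belong to
$\cC([0,T];B^\sigma_{2,1})\cap\cC^1([0,T];B^{\sigma-1}_{2,1})$. Then
\[
\|U-U'\|_{L^\infty_T(L^2)}\le C\|U(0)-U'(0)\|.
\]
The constant depends only on $T$, on a compact convex subset of $\cO$ containing
the values of $U$ and $U'$, and on an $L^\infty$ bound for $\nabla U,\nabla U'$.
\end{lem}

\begin{proof}
Such a set exists, because both solutions are continuous and tend to $\bar U$ as
$|x|\to\infty$, uniformly on $[0,T]$. The equation bounds $U_t$. Apply
\eqref{eq:energy} to $v=U-U'$, for which
\[
f=G(U)-G(U')-\sum_j\big(A^j(U)-A^j(U')\big)\partial_jU'=O(|v|),
\]
and use Gronwall's lemma.
\end{proof}

\section{\textit{A priori} estimate and global existence}\label{sec:glob}

We assume [SK] from now on. For a solution $U=\bar U+Z$ on $[0,T]$, put
\[
E(T)=\|Z\|_{\tL^\infty_T(B^\sigma_{2,1})},\qquad
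D(T)=\|\nabla Z\|_{\tL^2_T(B^{\sigma-1}_{2,1})}.
\]

\begin{prop}\label{prop:apriori}
There are $\eps\in(0,\eps_0]$ and $C_1\ge1$, independent of $T$, such that every
solution with
\begin{equation}\label{eq:small}
Z\in\cC([0,T];H^{d+1})\cap\cC^1([0,T];H^d),\qquad
\sup_{0\le t\le T}\|Z(t)\|_{W^{1,\infty}}\le\eps
\end{equation}
satisfies
\begin{equation}\label{eq:apriori}
E(T)+D(T)+\|\Psi(U)\|_{\tL^2_T(B^\sigma_{2,1})}\le C_1\|Z(0)\|_{B^\sigma_{2,1}}.
\end{equation}
\end{prop}

We first deduce the theorem from this estimate.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $C_2$ be the norm of the embedding
$B^\sigma_{2,1}\hookrightarrow W^{1,\infty}$, and take
$\delta_0=\eps/(2C_1C_2)$. Let $U^n$ be the solution of Proposition
\ref{prop:loc} with data $\bar U+S_n(U_0-\bar U)$. Note that $S_n$ does not
increase the $B^\sigma_{2,1}$ norm. The continuous function
$t\mapsto\|U^n(t)-\bar U\|_{W^{1,\infty}}$ is at most $\eps/2$ at $t=0$. By
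\eqref{eq:apriori}, it is at most $\eps/2$ as long as it has not exceeded $\eps$.
It therefore never exceeds $\eps/2$. Thus $U^n$ is global and satisfies
\eqref{eq:apriori} for every $T$.

By Lemma \ref{lem:stab}, $U^n-\bar U$ converges in $\cC([0,T];L^2)$ for every
$T$. Its limit $Z=U-\bar U$ satisfies $\|Z\|_{L^\infty}\le\eps$. For any smooth
$\Phi$, the functions $\Phi(U^n)-\Phi(\bar U)$ converge to $\Phi(U)-\Phi(\bar U)$
in the same space. Hence $U$ solves \eqref{eq:sys} in the sense of
distributions, and each dyadic term on the left of \eqref{eq:apriori} converges.
Fatou's lemma, followed by the limit $T\to\infty$, gives \eqref{eq:main}.

Next, $\Phi(U)-\Phi(\bar U)$ is bounded in $L^2$. By \eqref{eq:comp} and
\eqref{eq:sum} with $\theta=\infty$, it belongs to $\tL^\infty(B^\sigma_{2,1})$.
Its dyadic series therefore converges in $B^\sigma_{2,1}$ uniformly in time. The
terms are continuous in time, so $\Phi(U)-\Phi(\bar U)\in\tC(B^\sigma_{2,1})$.
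Taking for $\Phi$ the identity, $F^j$ and $G$, we find
\[
Z\in\tC(B^\sigma_{2,1}),\qquad
Z_t=G(U)-\sum_j\partial_jF^j(U)\in\tC(B^{\sigma-1}_{2,1}).
\]
In particular $U_t$ and $\nabla U$ are continuous, and $U$ is a classical
solution. Uniqueness follows from Lemma \ref{lem:stab}.
\end{proof}

The proof of Proposition \ref{prop:apriori} takes three lemmas. The first is
linear, and it is the only place where [SK] is used.

\begin{lem}\label{lem:obs}
There is a constant $C$, independent of $T$, such that every
$v\in\cC^1([0,T];H^1)$ satisfies
\begin{equation}\label{eq:obs}
\|\nabla v\|_{L^2_T(L^2)}\le C\Big(\Big\|v_t+\sum_jA^j(\bar U)\partial_jv
\Big\|_{L^2_T(L^2)}+\|\nabla(Rv)\|_{L^2_T(L^2)}+\|v\|_{L^\infty_T(H^1)}\Big).
\end{equation}
\end{lem}

\begin{proof}
We claim that, for all $(\tau,\xi)\in\R^{1+d}$ and $\phi\in\mathbb C^N$,
\begin{equation}\label{eq:hautus}
|\xi||\phi|\le C\big(|(\tau I+A(\xi))\phi|+|\xi||R\phi|\big).
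\end{equation}
By homogeneity we may assume $|\xi|=|\phi|=1$. If
$|\tau|\ge1+\max_{|\omega|=1}|A(\omega)|$, then $|(\tau I+A(\xi))\phi|\ge1$. The
remaining triples $(\tau,\xi,\phi)$ form a compact set. The continuous function
in parentheses has no zero on it, by [SK] applied to $\operatorname{Re}\phi$ and
$\operatorname{Im}\phi$. This proves the claim.

Extend $v$ by $e^tv(0)$ for $t<0$ and by $e^{T-t}v(T)$ for $t>T$. The extension
belongs to $H^1(\R^{1+d})$. Apply \eqref{eq:hautus} to its Fourier transform in
$(t,x)$. Plancherel's theorem gives
\[
\|\nabla v\|_{L^2(\R^{1+d})}\le
C\Big\|v_t+\sum_jA^j(\bar U)\partial_jv\Big\|_{L^2(\R^{1+d})}
+C\|\nabla(Rv)\|_{L^2(\R^{1+d})}.
\]
The times outside $[0,T]$ contribute at most
$C(\|v(0)\|_{H^1}+\|v(T)\|_{H^1})$ to the right side.
\end{proof}

In the next two lemmas, $U=\bar U+Z$ is a solution satisfying \eqref{eq:small}
for some $\eps\le\eps_0$. Since $G(\bar U)=0$, the equation gives
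$|U_t|\le C\eps$.

\begin{lem}\label{lem:L2}
We have
\begin{equation}\label{eq:L2}
\|Z\|_{L^\infty_T(L^2)}+\|G(U)\|_{L^2_T(L^2)}+\|\Psi(U)\|_{L^2_T(L^2)}
\le C\|Z(0)\|.
\end{equation}
\end{lem}

\begin{proof}
On $K$, the function
$\hat\eta(U)=\eta(U)-\eta(\bar U)-\langle\bar W,U-\bar U\rangle$ is comparable to
$|U-\bar U|^2$. The field $A^j(U)^\top(W(U)-\bar W)$ has a symmetric Jacobian by
Definition \ref{def:ent}(ii). It is thus the gradient of a function
$p^j(U)=O(|U-\bar U|^2)$. Multiplying \eqref{eq:sys} by $W(U)-\bar W$ gives
\[
\hat\eta(U)_t+\sum_j\partial_jp^j(U)=\langle W(U)-\bar W,G(U)\rangle.
\]
As $p^j(U(t))\in W^{1,1}(\R^d)$, the flux terms have zero integral. Integrate over
$[0,t]\times\R^d$ and use \eqref{eq:prod}.
\end{proof}

\begin{lem}\label{lem:block}
Put $b_0=\|Z(0)\|$ and $b_q=\|Z_q(0)\|$ for $q\ge1$. For every $q\ge0$,
\begin{equation}\label{eq:block}
\|Z_q\|_{L^\infty_T(L^2)}+2^{-q}\|\nabla Z_q\|_{L^2_T(L^2)}
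\le Cb_q+C\sqrt\eps\,\|e_q\|_{L^2(0,T)}.
\end{equation}
\end{lem}

\begin{proof}
Write $G_q=\Delta_qG(U)$. Applying $\Delta_q$ to \eqref{eq:sys} and using
\eqref{eq:comm} with $\Phi=F^j$, we get
\begin{equation}\label{eq:loc}
\partial_tZ_q+\sum_jA^j(U)\partial_jZ_q=G_q+r_q,\qquad\|r_q\|\le C\eps e_q.
\end{equation}
From \eqref{eq:comm} with $\Phi=G$, and from $|DG(U)+R|\le C\eps$, we get
\begin{equation}\label{eq:src}
\|\nabla(G_q+RZ_q)\|\le C\eps2^qe_q.
\end{equation}

\emph{Step 1: energy.} We show that
\begin{equation}\label{eq:step1}
\|Z_q\|_{L^\infty_T(L^2)}+\|G_q\|_{L^2_T(L^2)}
\le Cb_q+C\sqrt\eps\,\|e_q\|_{L^2(0,T)}.
\end{equation}
For $q=0$ this follows from \eqref{eq:L2}. Let $q\ge1$. Then $\|Z_q\|\le Ce_q$,
and \eqref{eq:src} gives $\|G_q+RZ_q\|\le C\eps e_q$. So the right side of the
equation in \eqref{eq:loc} differs from $-RZ_q$ by at most $C\eps e_q$ in $L^2$.
Since $|Q(U)-\bar Q|\le C\eps$, inequalities \eqref{eq:energy} and \eqref{eq:lin}
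yield
\[
\frac{d}{dt}\int\langle Q(U)Z_q,Z_q\rangle\,dx+2c\|RZ_q\|^2\le C\eps e_q^2.
\]
Integrating in time and using $\|G_q\|\le\|RZ_q\|+C\eps e_q$, we obtain
\eqref{eq:step1}.

\emph{Step 2: dissipation.} Let $q\ge0$. Since $|A^j(U)-A^j(\bar U)|\le C\eps$,
it follows from \eqref{eq:loc} and \eqref{eq:src} that
\[
\Big\|\partial_tZ_q+\sum_jA^j(\bar U)\partial_jZ_q\Big\|+\|\nabla(RZ_q)\|
\le C2^q\big(\|G_q\|+\eps e_q\big).
\]
Also $\|Z_q\|_{H^1}\le C2^q\|Z_q\|$. Lemma \ref{lem:obs} with $v=Z_q$ therefore
gives
\[
2^{-q}\|\nabla Z_q\|_{L^2_T(L^2)}\le C\big(\|G_q\|_{L^2_T(L^2)}
+\|Z_q\|_{L^\infty_T(L^2)}+\eps\|e_q\|_{L^2(0,T)}\big).
\]
Together with \eqref{eq:step1}, this is \eqref{eq:block}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:apriori}]
Multiply \eqref{eq:block} by $2^{q\sigma}$ and sum over $q\ge0$. By
\eqref{eq:sum} with $\theta=2$,
\[
E(T)+D(T)\le C\|Z(0)\|_{B^\sigma_{2,1}}+C\sqrt\eps\,D(T).
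\]
Here $D(T)$ is finite, because $\|\nabla Z_q\|\le C2^{-qd}\|Z\|_{H^{d+1}}$ and
$d>\sigma-1$. Fix $\eps\le\eps_0$ with $C\sqrt\eps\le1/2$ and absorb the last
term. Finally, \eqref{eq:L2} for $q=0$ and \eqref{eq:comp}, \eqref{eq:sum} for
$q\ge1$ give
\[
\|\Psi(U)\|_{\tL^2_T(B^\sigma_{2,1})}\le C\|Z(0)\|+CD(T).
\]
This proves \eqref{eq:apriori}.
\end{proof}

\section{Applications}\label{sec:app}

Consider the damped Euler equations for a density $\rho>0$ and a momentum
$\mathbf m\in\R^d$,
\begin{equation}\label{eq:euler}
\rho_t+\nabla\cdot\mathbf m=0,\qquad
\mathbf m_t+\nabla\cdot\frac{\mathbf m\otimes\mathbf m}{\rho}+\nabla P(\rho)
=-\mathbf m,
\end{equation}
with a smooth pressure such that $P'>0$. Here $\cM=\R\times\{0\}$, and
$\cE=\{\mathbf m=0\}$ is contained in $\cM$. The physical energy
$\eta=|\mathbf m|^2/(2\rho)+h(\rho)$, with $h''=P'/\rho$, is the usual convex
entropy of the Euler equations, so (i) and (ii) of Definition \ref{def:ent} hold.
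Properties (iii) and (iv) hold because $(I-\cP)W=(0,\mathbf m/\rho)$ and, on
$\cE$, $(DG)Q^{-1}=\operatorname{diag}(0,-\rho I_d)$. At $\bar U=(\bar\rho,0)$,
the kernel of $R$ is spanned by $(1,0)$, which $A(\omega)$ maps to
$(0,P'(\bar\rho)\omega)$. Hence [SK] holds. Theorem \ref{thm:main} with
$\Psi=\mathbf m$ recovers \cite[Theorem 5.2]{XK}.

\begin{thm}
Let $\bar\rho>0$. If $(\rho_0-\bar\rho,\mathbf m_0)$ is small enough in
$B^\sigma_{2,1}$, then \eqref{eq:euler} with data $(\rho_0,\mathbf m_0)$ has a
unique global classical solution such that
$(\rho-\bar\rho,\mathbf m)\in\tC(B^\sigma_{2,1})\cap\tC^1(B^{\sigma-1}_{2,1})$.
It satisfies
\begin{multline*}
\|(\rho-\bar\rho,\mathbf m)\|_{\tL^\infty(B^\sigma_{2,1})}
+\|\mathbf m\|_{\tL^2(B^\sigma_{2,1})}
+\|(\nabla\rho,\nabla\mathbf m)\|_{\tL^2(B^{\sigma-1}_{2,1})}\\
\le C\|(\rho_0-\bar\rho,\mathbf m_0)\|_{B^\sigma_{2,1}}.
\end{multline*}
\end{thm}

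\section{Appendix}

We show that $\Psi(U)$ in \eqref{eq:main} cannot always be replaced by
$(I-\cP)U$, as announced in Remark \ref{rem:print}. Take $d=1$, $U=(u,v)$,
$\bar U=0$, and
\[
u_t+v_x=0,\qquad v_t+u_x=\tfrac12u-v.
\]
Then $\cM=\R\times\{0\}$ and $(I-\cP)U=(0,v)$. For $\eta=\frac12(u^2-uv+v^2)$ we
have $W=(u-\frac12v,\,v-\frac12u)$ and $G=-(I-\cP)W$. The matrix $Q$ is positive
definite, $QA^1$ is symmetric, and $(DG)Q^{-1}=\operatorname{diag}(0,-1)$. So
$\eta$ is an entropy. The kernel of $R$ is spanned by $(2,1)$, whereas the
eigenvectors of $A^1$ are the multiples of $(1,\pm1)$. So [SK] holds.

Choose arbitrarily small smooth data supported in $[-1,1]$ with
$\mu=\int u_0\,dx\ne0$. The solution is supported in $|x|\le1+t$, and
$\int u\,dx$ is conserved. The Cauchy--Schwarz inequality gives
$\mu^2\le2(1+t)\|u(t)\|^2$, so $u\notin L^2(\R^+\times\R)$. On the other hand,
$v-\frac12u\in L^2(\R^+\times\R)$ by Theorem \ref{thm:main} with $\Psi=G$. Hence
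$v\notin L^2(\R^+\times\R)$, and in particular
$(I-\cP)U\notin\tL^2(B^\sigma_{2,1})$.

\end{document}
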